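# Structured Recovery with Heavy-tailed Measurements: Gaussian Rates in Polynomial Time for Every Polyhedral Regularizer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the recovery of a structured signal $\theta_*\in\mathbb R^d$ from i.i.d. observations
$$y_i=f(\langle \mathbf x_i,\theta_*\rangle,\xi_i),\qquad i=1,\dots,N,$$
when the measurements have only a few moments. Known procedures that match the sample size of the Gaussian model either need a special structure or a special distribution, or cannot be run efficiently. We show that the Gaussian rate is attained in polynomial time, up to logarithmic factors, for every regularizer that can be written as a linear program, with arbitrary auxiliary variables. We treat two scenarios. (1) The link is linear, the measurements have two moments and satisfy a small-ball condition, and the noise need not have any moment. (2) The link is unknown and the data have four moments. The proof rests on a geometric fact: a polytope described by $M$ inequalities in any higher dimension lies in the convex hull of $2M$ efficiently computable points, whose Gaussian mean width is larger only by a factor $O(\log M)$. These points give the directions along which to threshold the data.

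## 1. Introduction

Most guarantees in high-dimensional estimation are first proved for Gaussian data. Whether they survive under heavy tails is really two questions. Does the sample still hold enough information, and can that information be extracted efficiently? For structured recovery, the first question now has a general positive answer. The second has been answered one structure at a time. This paper answers it, up to logarithmic factors, for all structures that can be expressed by linear programming.

We observe $N$ independent copies of $(\mathbf x,y)$, where
$$y=f(\langle\mathbf x,\theta_*\rangle,\xi)\tag{1}$$
and $\xi$ is independent of $\mathbf x$. The structure of $\theta_*$ is expressed by a convex regularizer $\Psi$. The Gaussian mean width of a set $T$ is $\omega(T)=\mathbb E\sup_{\mathbf v\in T}\langle\mathbf g,\mathbf v\rangle$, with $\mathbf g\sim\mathcal N(0,\mathbf I)$. The complexity of $\theta_*$ at scale $r$ is
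$$w(r)=\max\Big\{1,\ \tfrac1r\,\omega\big(\{\mathbf v:\ \Psi(\theta_*+\mathbf v)\le\Psi(\theta_*),\ \|\mathbf v\|_2\le r\}\big)\Big\}.\tag{2}$$
By convexity, $w$ is non-increasing. It is at most $\bar w=\max\{1,\omega(D\cap B_2(0,1))\}$, where $D$ is the descent cone of $\Psi$ at $\theta_*$.

### 1.1 Structured linear recovery

Suppose $y=\langle\mathbf x,\theta_*\rangle+\xi$, with Gaussian measurements and noise of size $\sigma$. Least squares constrained to $\{\Psi\le\Psi(\theta_*)\}$ has error of order $r$ once
$$N\gtrsim\big(1+\sigma^2/r^2\big)\,w(r)^2\tag{3}$$
[7, 23]. In the noiseless case, about $\bar w^2$ measurements are also necessary for the convex program to succeed [1].

With heavy tails the convex program can fail. This already happens for $\Psi=\|\cdot\|_1$ under bounded fourth moments [16]. Fu, Xu, Zhang and Tao [10] recently gave an isotropic design and a descent cone of constant width for which it fails until $N$ is of order $\sqrt{d/\log d}$.

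One remedy is to change the estimator and set computation aside. Bartl and Mendelson [2] proved that Gaussian mean widths govern learning in every convex class, under an $L_4$–$L_2$ equivalence and crude knowledge of the covariance. Their procedure combines generic chaining with a tournament, and they point out that it is not computationally feasible.

The other remedy is to threshold. Fan, Wang and Zhu [8] did so for sparse vectors and low-rank matrices. Wei [29] reached the optimal sparse rate with $20+\epsilon$ moments by truncating coordinates. Robust gradient methods [19, 21, 31] have since lowered the moment requirements for sparse, group-sparse and low-rank signals. These methods know in advance what to threshold: coordinates, groups or singular values. No such choice is given for $\|\mathbf D\theta\|_1$ with a general matrix $\mathbf D$, for an intersection of shape constraints, or for a learned convex network. This leaves the question:

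*Can (3) be attained in polynomial time for a general regularizer and general heavy-tailed measurements?*

### 1.2 Structured single-index model

When $f$ is unknown, linear regression still recovers a multiple of $\theta_*$, provided that $\mathbb E[\mathbf x\mid\langle\mathbf x,\theta_*\rangle]$ is linear [18]. Plan and Vershynin [23] obtained (3) in this model for Gaussian measurements. Goldstein, Minsker and Wei [12] and Wei [29] treated general regularizers with $4+\epsilon$ moments, but only for elliptical measurements. Their analyses use the fact that an elliptical vector becomes subgaussian after its length is normalized, which is false for general distributions.

### 1.3 Our contributions

Let $\Psi$ be given by a linear program with $M$ inequalities.

1. We prove that a polytope with such a description is controlled by $M$ directions, at the cost of a factor $O(\log M)$ in mean width. One second-order cone program finds them (Theorem 2.1).
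2. For a linear link, we attain (3) up to logarithmic factors in polynomial time, with two moments of $\mathbf x$ and none of $\xi$ (Theorem 2.2). This includes exact recovery in the noiseless case. The estimator is not given $\Psi(\theta_*)$, $w(r)$ or the law of $\mathbf x$.
3. For an unknown link, we obtain the same bound with four moments and without elliptical symmetry (Theorem 2.3).

The results extend to regularizers built from Euclidean norms, such as overlapping group norms and isotropic total variation. They do not cover general semidefinite regularizers. For particular cases such as $\|\cdot\|_1$, specialized analyses give fewer logarithms than our general bound.

Several ingredients come from earlier work. Estimating finitely many linear forms and then solving a feasibility problem is the polyhedral estimate of Juditsky and Nemirovski [15], which was combined with median-of-means in [3]. Iterating robust gradient estimates follows [24, 19]. Reusing samples through random rounding goes back to Saks and Zhou [26]; see also [13, 14]. Studying a linear program through the low-order moments of its dual solutions is a technique from lower bounds for extended formulations [30, 6]. The closest instance is due to Fawzi [9], who used it to show that small linear relaxations of the density matrices have large Gaussian mean width. To our knowledge, Theorem 2.1 and the recovery guarantees drawn from it are new.

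Section 2 describes the estimator and states the results. Section 3 gives an analysis common to both models, and Section 4 concludes. The remaining proofs are in the appendices.

## 2. Main Results on Thresholded Estimators

We write $B_2(\theta,r)$ for the closed Euclidean ball and $\psi_\tau(u)=\operatorname{sign}(u)(|u|\wedge\tau)$.

**Definition 2.1.** A function $\Psi:\mathbb R^d\to[0,\infty]$ is a *polyhedral regularizer of size $M$* if we are given matrices $\mathbf A,\mathbf B$ with $M$ rows and vectors $\mathbf b,\mathbf c\in\mathbb R^M$ such that, for every $L\in\mathbb R$,
$$\Psi(\theta)\le L\iff \mathbf A\theta+\mathbf B\mathbf u\le\mathbf b+L\mathbf c\ \text{ for some }\mathbf u.\tag{4}$$
We denote this level set by $K_L$. We may assume that $\mathbf B$ has at most $M$ columns.

Examples include $\|\mathbf D\theta\|_1$ and $\|\mathbf D\theta\|_\infty$ for any $\mathbf D$, sorted $\ell_1$ norms, indicator functions of polyhedra, and nonnegative input-convex ReLU networks. Sums, maxima and infimal convolutions of these are again examples. Because of the auxiliary variables $\mathbf u$, the set $K_L$ may have exponentially many vertices and exponentially many facets.

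Our results rest on the following theorem.

**Theorem 2.1.** *Let $P=\{\theta:\mathbf A\theta+\mathbf B\mathbf u\le\mathbf b\text{ for some }\mathbf u\}$ be nonempty and bounded, with $\mathbf b\in\mathbb R^M$. There are unit vectors $\mathbf a_1,\dots,\mathbf a_M$ such that*
$$P-P\subseteq 24\sqrt{\log 2M}\;\omega(P)\cdot\operatorname{conv}\{\pm\mathbf a_1,\dots,\pm\mathbf a_M\}.$$
*They can be found by solving one second-order cone program of size polynomial in $M+d$.*

The set on the right has mean width $O(\omega(P)\log 2M)$. Talagrand's convex hull theorem [27] gives such an inclusion for every bounded set, with no logarithmic loss. It does not, however, provide a short list of vectors or an algorithm.

The estimator uses a local form of Theorem 2.1.

**Definition 2.2.** A *certificate* is a triple $(\mathbf V,\mathbf U,\mathbf p)\in\mathbb R^{d\times M}\times\mathbb R^{d\times d}\times\mathbb R^M$ such that
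$$\mathbf V\mathbf A+\mathbf U=\mathbf I,\qquad \mathbf V\mathbf B=0,\qquad \mathbf B^T\mathbf p=0,\qquad\|\mathbf v_j\|_2\le p_j\quad(j\le M),\tag{5}$$
where $\mathbf v_j$ is the $j$th column of $\mathbf V$. Its *directions* form the set $\mathcal A$ of nonzero columns of $\mathbf V$ and $\mathbf U$, normalized to unit length. Its *cost* at level $L$ on the ball $B_2(\theta_0,\rho)$ is
$$\gamma(L)=\langle\mathbf p,\mathbf b+L\mathbf c-\mathbf A\theta_0\rangle+\rho\|\mathbf A^T\mathbf p\|_2+\rho\|\mathbf U\|_F.\tag{6}$$

Throughout, $R$ is a known upper bound on $\|\theta_*\|_2$ and $\Psi(\theta_*)$. Each model supplies a score vector $\varphi=\varphi(\mathbf x,y;\theta_0,r)$ and constants $\alpha\in(0,1]$ and $H\ge1$, specified below. The estimator repeats the following *step*, which has parameters $\Gamma,t\ge1$. Its input is a point $\theta_0$ and a radius $r$, intended to satisfy $\|\theta_0-\theta_*\|_2\le r$.

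1. **Find the directions.** Take $\rho=2r$, and let $L_0$ be the minimum of $\Psi$ on $B_2(\theta_0,2r)$. Among certificates with $\gamma(L_0)\le\Gamma r$, minimize $\langle\mathbf p,\mathbf c\rangle$ to additive accuracy $\Gamma r/R$. Put $L=\min\{R,\ L_0+2\Gamma r/\langle\mathbf p,\mathbf c\rangle\}$, with $1/0=\infty$.
2. **Threshold.** Put $\tau=H(\sigma+r)$ and take $n=\lceil t\,(144\,\Gamma\tau/(\alpha r))^2\rceil$ new samples. For each $\mathbf a\in\mathcal A$, compute
$$\widehat m(\mathbf a)=\frac1n\sum_{i=1}^n\psi_{\tau\sqrt{n/t}}\big(\langle\varphi_i,\mathbf a\rangle\big).$$
3. **Project.** Find $\widehat\mu\in\mathbb R^d$ with $|\langle\widehat\mu,\mathbf a\rangle-\widehat m(\mathbf a)|\le3\tau\sqrt{t/n}$ for all $\mathbf a\in\mathcal A$. Return the Euclidean projection $\theta_1$ of $\theta_0+\widehat\mu$ onto $K_L\cap B_2(\theta_0,2r)$.

If one of these programs is infeasible, the step returns $\theta_0$.

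The estimator $\widehat\theta_N$ runs such steps on shrinking radii, following the schedule in Appendix B. It takes a confidence parameter $\beta\ge1$ and an integer precision $J\ge1$. All logarithmic factors are collected in
$$\ell=\beta+\log\big((M+d)J\big).$$
The estimator makes $O(J^2\ell)$ steps. Each consists of four second-order cone programs of size polynomial in $M+d$, together with polynomially many arithmetic operations. As is customary, we regard these programs as solved exactly unless a tolerance is stated.

### 2.1 New result on linear recovery

**Assumption 2.1.** We have $y=\langle\mathbf x,\theta_*\rangle+\xi$ with $\xi$ independent of $\mathbf x$. For known $\delta,Q>0$ and $\sigma\ge0$:

- Two moments: $\mathbb E\mathbf x=0$ and $\mathbb E\langle\mathbf x,\mathbf v\rangle^2\le1$ for every unit vector $\mathbf v$.
- Small ball: $\Pr(|\langle\mathbf x,\mathbf v\rangle|\ge\delta)\ge Q$ for every unit vector $\mathbf v$.
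- Noise scale: $\Pr(|\xi|\le\sigma)\ge1/2$.

Here we take $H=\sqrt{2/Q}$, $\alpha=\delta^2Q/8$ and $\varphi=\psi_{\sigma+Hr}(y-\langle\mathbf x,\theta_0\rangle)\,\mathbf x$.

**Theorem 2.2.** *Let $\Psi$ be a polyhedral regularizer of size $M$, and let Assumption 2.1 hold. There is a constant $C=C(\delta,Q)$ such that, with probability at least $1-e^{-\beta}$,*
$$\|\widehat\theta_N-\theta_*\|_2\le6r$$
*for every $r\ge2^{-J}R$ satisfying*
$$N\ge C\,\ell^2\Big(\ell+\frac{\sigma^2}{r^2}\Big)\,w(r)^2.\tag{7}$$

Condition (7) is the Gaussian condition (3) up to powers of $\ell$. In particular, $N\ge2C\ell^3\bar w^2$ gives
$$\|\widehat\theta_N-\theta_*\|_2\lesssim\frac{\ell\,\sigma\,\bar w}{\sqrt N}+2^{-J}R .$$
The precision $J$ enters the sample size only through $\log J$. Suppose that $\sigma=0$ and that the entries of $\theta_*$ are rational with denominators at most $2^b$. If $J>2b+1+\log_2(6R)$, then rounding each entry of $\widehat\theta_N$ to the nearest such rational recovers $\theta_*$ exactly.

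Every known mean width bound for such a regularizer now gives a heavy-tailed guarantee. For example:

- $\bar w^2\lesssim k\log(ed/k)$ for monotone signals with $k$ constant pieces [4];
- $\bar w^2\lesssim k\log^2d$ for total variation with $k$ well-separated jumps [11];
- $\bar w^2\lesssim m\log m$ for $m\times m$ permutation matrices in the Birkhoff polytope [7].

Ill-conditioned designs are covered if the covariance is known up to a constant factor, since a linear change of variables does not change $M$.

### 2.2 New result on the single-index model

**Assumption 2.2.** Let $\boldsymbol\Sigma=\mathbb E\mathbf x\mathbf x^T$ and $\theta_\circ=\boldsymbol\Sigma^{-1}\mathbb E[y\mathbf x]$. For known $\kappa,\nu>0$ and $\sigma\ge0$:

- Non-degeneracy: $\kappa\mathbf I\preceq\boldsymbol\Sigma\preceq\mathbf I$.
- Four moments: $\mathbb E\langle\mathbf x,\mathbf v\rangle^4\le\nu$ for every unit vector $\mathbf v$, and $\|y-\langle\mathbf x,\theta_\circ\rangle\|_{L_4}\le\sigma$.

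Here we take $H=\max\{1,\sqrt\nu\}$, $\alpha=\kappa$ and $\varphi=(y-\langle\mathbf x,\theta_0\rangle)\,\mathbf x$.

**Theorem 2.3.** *Under Assumption 2.2, the conclusion of Theorem 2.2 holds with $C=C(\kappa,\nu)$ and with $\theta_\circ$ in place of $\theta_*$ throughout, including in the definitions of $w$ and $R$. If moreover (1) holds and $\mathbb E[\mathbf x\mid\langle\mathbf x,\theta_*\rangle]$ is a linear function of $\langle\mathbf x,\theta_*\rangle$, then*
$$\theta_\circ=\eta\theta_*,\qquad\eta=\mathbb E[y\langle\mathbf x,\theta_*\rangle]\big/\|\boldsymbol\Sigma^{1/2}\theta_*\|_2^2 .$$

The linearity condition concerns a single direction. Centered elliptical vectors satisfy it in every direction.

### 2.3 Further consequences

**Corollary 2.1 (Approximately polyhedral regularizers).** *Let $\Psi\ge0$ be convex and positively homogeneous. Let $\Psi'$ be a polyhedral regularizer of size $M$ with $\Psi/(1+\varepsilon)\le\Psi'\le\Psi$, where $\varepsilon=2^{-J-1}/\sqrt d$. Then Theorems 2.2 and 2.3 hold for the estimator built from $\Psi'$, with $w$ computed from $\Psi$ and with $9C$ in place of $C$.*

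Ben-Tal and Nemirovski [5] proved that the Euclidean norm on $\mathbb R^m$ has such an approximation of size $O(m\log(2/\varepsilon))$. Sums, maxima and infimal convolutions preserve the factor $1+\varepsilon$. The corollary therefore covers group norms with arbitrary overlaps and isotropic total variation on any graph.

**Corollary 2.2 (Mean estimation).** *Let $\|\cdot\|$ be a norm whose dual unit ball is described by $M$ inequalities, as in Theorem 2.1. Given $N\ge C(\beta+\log2M)$ i.i.d. vectors with mean $\mu$ and covariance at most $\mathbf I$, one can compute in polynomial time an estimate such that, with probability at least $1-e^{-\beta}$,*
$$\|\widehat\mu-\mu\|\le C\,\mathbb E\|\mathbf g\|\,\sqrt{\frac{(\beta+\log2M)\log 2M}{N}}.$$
*Here $C$ is an absolute constant.*

**Corollary 2.3 (No thresholding with logarithmically many moments).** *Let $\Psi$ be a polyhedral regularizer of size $M$. Suppose $\mathbf x$ satisfies the small-ball condition of Assumption 2.1, and that $\|\langle\mathbf x,\mathbf v\rangle\|_{L_k}\le\nu_k$ for some $k\ge2$ and all unit vectors $\mathbf v$. For $u>0$, with probability at least $1-e^{-u^2/2}$,*
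$$\inf_{\mathbf v\in D,\ \|\mathbf v\|_2=1}\Big(\sum_{i=1}^N\langle\mathbf x_i,\mathbf v\rangle^2\Big)^{1/2}\ge\frac\delta2\big(Q\sqrt N-u\big)-48\,(M+d)^{1/k}\,\nu_k\sqrt{k\log2M}\;\bar w .$$

Taking $k\asymp\log(M+d)$ shows that the usual convex program needs only $\bar w^2\operatorname{polylog}(M+d)$ sub-exponential measurements. Mendelson [20] proved bounds of this kind for unconditional sets, without the logarithmic loss.

## 3. A Unified Analysis

Thresholding estimates any polynomial number of fixed linear forms of $\mathbb E\varphi$ with subgaussian accuracy. The projection step needs accuracy uniformly over the set $T_L=K_L\cap B_2(\theta_0,\rho)$. A certificate converts the first kind of accuracy into the second.

**Lemma 3.1.** *Fix a certificate, and suppose $T_L\neq\emptyset$. Then $\gamma(L)\ge0$. If $|\langle\mathbf z,\mathbf a\rangle|\le\zeta$ for all $\mathbf a\in\mathcal A$, then*
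$$\langle\mathbf z,\theta-\theta'\rangle\le2\zeta\,\gamma(L)\qquad\text{for all }\theta,\theta'\in T_L.$$

The central point is that a cheap certificate always exists.

**Lemma 3.2.** *Suppose $K_L$ contains a point $\bar\theta$ with $\|\bar\theta-\theta_0\|_2\le\rho/2$. Then some certificate satisfies*
$$\gamma(L)\le12\sqrt{\log2M}\;\omega(T_L).$$

The idea is to maximize a Gaussian linear form $\langle\mathbf g,\cdot\rangle$ over $T_L$ and look at the optimal Lagrange multipliers $\lambda(\mathbf g)\ge0$. The matrix $\mathbf V=\mathbb E[\mathbf g\lambda(\mathbf g)^T]$ expresses differences of points of $T_L$ linearly in terms of the $M$ slack variables. Because the multipliers are nonnegative, the cost of this representation is at most the optimal value times a maximum of $M$ standard Gaussians. Both lemmas are proved in Appendix A.

The statistical model enters only through the following condition.

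**Definition 3.1.** The *score condition* holds at $\theta_*$ if, whenever $\|\theta_0-\theta_*\|_2\le r$,
$$\|\theta_0+\mathbb E\varphi-\theta_*\|_2\le(1-\alpha)r,\qquad\sup_{\|\mathbf a\|_2=1}\mathbb E\langle\varphi,\mathbf a\rangle^2\le H^2(\sigma+r)^2.\tag{8}$$

**Theorem 3.1.** *If $\Psi$ is a polyhedral regularizer of size $M$ and the score condition holds at $\theta_*$, then the conclusion of Theorem 2.2 holds with $C=C(\alpha,H)$.*

The proof is in Appendix B. It remains to check (8) in the two models.

### 3.1 Linear recovery with heavy-tailed measurements

*Proof of Theorem 2.2.* Markov's inequality gives $\delta^2Q\le1$, so $\alpha\le1$. Write $\psi=\psi_{\sigma+Hr}$ and $\mathbf v=\theta_*-\theta_0$. The second inequality in (8) holds because $|\psi|\le\sigma+Hr\le H(\sigma+r)$.

The function $\psi$ is non-decreasing and 1-Lipschitz. Hence
$$\psi(\xi+\langle\mathbf x,\mathbf v\rangle)-\psi(\xi)=\chi\,\langle\mathbf x,\mathbf v\rangle$$
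for a random variable $\chi\in[0,1]$, and we may take $\chi=1$ when $|\xi|\le\sigma$ and $|\langle\mathbf x,\mathbf v\rangle|\le Hr$. Independence and $\mathbb E\mathbf x=0$ give $\mathbb E[\psi(\xi)\mathbf x]=0$. Therefore $\mathbb E\varphi=\mathbf S\mathbf v$, where $\mathbf S=\mathbb E[\chi\mathbf x\mathbf x^T]$ satisfies $0\preceq\mathbf S\preceq\mathbf I$.

By the small-ball condition and Markov's inequality,
$$\Pr\big(\delta\|\mathbf v\|_2\le|\langle\mathbf x,\mathbf v\rangle|\le Hr\big)\ge Q-H^{-2}=Q/2.$$
Using independence once more, $\mathbf v^T\mathbf S\mathbf v\ge\frac14\delta^2Q\|\mathbf v\|_2^2=2\alpha\|\mathbf v\|_2^2$. Since $\mathbf S^2\preceq\mathbf S$,
$$\|\mathbf v-\mathbf S\mathbf v\|_2^2\le\|\mathbf v\|_2^2-\mathbf v^T\mathbf S\mathbf v\le(1-\alpha)^2r^2.$$
This proves (8), and Theorem 3.1 applies. ∎

### 3.2 Single-index model with heavy-tailed measurements

*Proof of Theorem 2.3.* Let $\mathbf v=\theta_\circ-\theta_0$. Then $\mathbb E\varphi=\boldsymbol\Sigma\mathbf v$, and $\|\mathbf v-\boldsymbol\Sigma\mathbf v\|_2\le(1-\kappa)r$. For a unit vector $\mathbf a$, the Cauchy–Schwarz inequality gives
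$$\|\langle\varphi,\mathbf a\rangle\|_{L_2}\le\|y-\langle\mathbf x,\theta_0\rangle\|_{L_4}\|\langle\mathbf x,\mathbf a\rangle\|_{L_4}\le(\sigma+\nu^{1/4}r)\,\nu^{1/4}\le H(\sigma+r).$$
So (8) holds at $\theta_\circ$, and Theorem 3.1 applies.

For the last assertion, let $Z=\langle\mathbf x,\theta_*\rangle$ and suppose $\mathbb E[\mathbf x\mid Z]=Z\mathbf m$. Multiplying by $Z$ and taking expectations gives $\mathbf m=\boldsymbol\Sigma\theta_*/\mathbb EZ^2$. Since $\xi$ is independent of $\mathbf x$, we get $\mathbb E[y\mathbf x]=\mathbb E[yZ]\,\mathbf m=\eta\boldsymbol\Sigma\theta_*$. ∎

## 4. Conclusions

For every structure with a linear programming description of polynomial size, heavy tails cost only logarithmic factors, even when the estimator must run in polynomial time. The description itself determines the directions along which to threshold.

Three questions remain open here. We do not know the best power of $\ell$ in (7). The confidence parameter multiplies the complexity in our bound, whereas it is additive for the inefficient procedure of [2]. Finally, we do not treat general semidefinite regularizers. Polyhedral approximation cannot reach them, because even the set of density matrices has no small linear relaxation of comparable mean width [9].

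## Appendix A. Certificates and the proof of Theorem 2.1

In this appendix $\tilde{\mathbf b}=\mathbf b+L\mathbf c-\mathbf A\theta_0$. Each $\theta\in K_L$ has a slack vector
$$\mathbf s=\tilde{\mathbf b}-\mathbf A(\theta-\theta_0)-\mathbf B\mathbf u\ge0$$
for some $\mathbf u$.

### A.1 Proof of Lemma 3.1

Let $\theta,\theta'\in T_L$ have slack vectors $\mathbf s,\mathbf s'$. Since $\mathbf p\ge0$ and $\mathbf B^T\mathbf p=0$,
$$0\le\langle\mathbf p,\mathbf s\rangle=\langle\mathbf p,\tilde{\mathbf b}\rangle-\langle\mathbf A^T\mathbf p,\theta-\theta_0\rangle\le\gamma(L)-\rho\|\mathbf U\|_F.\tag{9}$$
The same holds for $\mathbf s'$. In particular $\gamma(L)\ge0$. The first two equations in (5) give
$$\theta-\theta'=\mathbf V(\mathbf s'-\mathbf s)+\mathbf U(\theta-\theta').\tag{10}$$
The hypothesis on $\mathbf z$ gives $|\langle\mathbf z,\mathbf v_j\rangle|\le\zeta p_j$ and $\|\mathbf U^T\mathbf z\|_2\le\zeta\|\mathbf U\|_F$. Hence
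$$\langle\mathbf z,\theta-\theta'\rangle\le\zeta\langle\mathbf p,\mathbf s+\mathbf s'\rangle+2\rho\zeta\|\mathbf U\|_F\le2\zeta\gamma(L).\qquad∎$$

### A.2 Proof of Lemma 3.2

**Dual solutions.** Put
$$h(\mathbf z)=\max_{\theta\in T_L}\langle\mathbf z,\theta-\theta_0\rangle,\qquad\bar h(\mathbf z)=\max_{\theta\in T_L}\langle\mathbf z,\theta-\bar\theta\rangle.$$
The constraints in (4) are affine, and $\bar\theta$ is a feasible point in the interior of the ball. So Lagrange duality holds with an attained optimum [25, Theorem 28.2]:
$$h(\mathbf z)=\min\big\{\langle\tilde{\mathbf b},\lambda\rangle+\rho\|\mathbf z-\mathbf A^T\lambda\|_2:\ \lambda\ge0,\ \mathbf B^T\lambda=0\big\}.\tag{11}$$
Let $\lambda$ be a minimizer, let $\mathbf q=\mathbf z-\mathbf A^T\lambda$, and let $\bar{\mathbf s}$ be a slack vector of $\bar\theta$. Then
$$\bar h(\mathbf z)=\langle\lambda,\bar{\mathbf s}\rangle-\langle\mathbf q,\bar\theta-\theta_0\rangle+\rho\|\mathbf q\|_2\ge\tfrac\rho2\|\mathbf q\|_2.\tag{12}$$

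Let $\lambda(\mathbf z)$ be the minimizer of least norm, and let $\mathbf q(\mathbf z)$ be the corresponding vector. The map $\lambda(\cdot)$ is Borel. Indeed, it is the pointwise limit as $\epsilon\downarrow0$ of the minimizers obtained by adding $\epsilon\|\lambda\|_2^2$ to (11), and these are continuous in $\mathbf z$.

The map also grows at most linearly. By (12) and $\bar h(\mathbf z)\le2\rho\|\mathbf z\|_2$, we have $\|\mathbf q\|_2\le4\|\mathbf z\|_2$. With $\mathbf q$ fixed, (11) is a linear program in standard form. It has a basic optimal solution, whose norm is at most $C(\mathbf A,\mathbf B)\|\mathbf z-\mathbf q\|_2$. All expectations below are therefore finite.

**The certificate.** Write $\lambda=\lambda(\mathbf g)$ and $\mathbf q=\mathbf q(\mathbf g)$, and define
$$\mathbf V=\mathbb E[\mathbf g\lambda^T],\qquad\mathbf U=\mathbb E[\mathbf g\mathbf q^T].$$
Then $\mathbf V\mathbf A+\mathbf U=\mathbb E[\mathbf g\mathbf g^T]=\mathbf I$ and $\mathbf V\mathbf B=0$. Choose unit vectors $\mathbf a_j$ with $\mathbf v_j=\|\mathbf v_j\|_2\mathbf a_j$. These vectors are deterministic. Define
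$$m(\mathbf g)=\max_{j\le M}|\langle\mathbf g,\mathbf a_j\rangle|,\qquad\mathbf p=\mathbb E[m(\mathbf g)\lambda].$$
Then $\mathbf B^T\mathbf p=0$. Since $\lambda_j\ge0$,
$$\|\mathbf v_j\|_2=\mathbb E\big[\lambda_j\langle\mathbf g,\mathbf a_j\rangle\big]\le p_j.$$
So $(\mathbf V,\mathbf U,\mathbf p)$ is a certificate.

**Its cost.** The function $m$ is even, so $\mathbb E[m(\mathbf g)\mathbf g]=0$. This has two consequences: $\mathbf A^T\mathbf p=-\mathbb E[m\,\mathbf q]$, and $\mathbb E[m\,h]=\mathbb E[m\,\bar h]$. By (11),
$$\langle\mathbf p,\tilde{\mathbf b}\rangle+\rho\|\mathbf A^T\mathbf p\|_2\le\mathbb E\big[m\,(\langle\tilde{\mathbf b},\lambda\rangle+\rho\|\mathbf q\|_2)\big]=\mathbb E[m\,\bar h]\le\|m\|_{L_2}\|\bar h\|_{L_2}.$$
The coordinates of $\mathbf g$ are orthonormal in $L_2$. Bessel's inequality and (12) therefore give
$$\rho\|\mathbf U\|_F\le\rho\,(\mathbb E\|\mathbf q\|_2^2)^{1/2}\le2\|\bar h\|_{L_2}.$$

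It remains to bound the two norms. Jensen's inequality gives
$$\exp(\mathbb Em^2/4)\le M\,\mathbb Ee^{g_1^2/4}=\sqrt2M,$$
so $\|m\|_{L_2}\le2\sqrt{\log2M}$.

Next, $\mathbb E\bar h=\omega(T_L)$, and $\bar h$ is Lipschitz with constant $\Delta=\max_{\theta\in T_L}\|\theta-\bar\theta\|_2$. Comparing $T_L$ with a two-point subset gives $\omega(T_L)\ge\Delta/\sqrt{2\pi}$. By the Gaussian Poincaré inequality,
$$\|\bar h\|_{L_2}^2\le\omega(T_L)^2+\Delta^2\le(1+2\pi)\,\omega(T_L)^2.$$
Altogether,
$$\gamma(L)\le2.7\,\big(2\sqrt{\log2M}+2\big)\,\omega(T_L)\le12\sqrt{\log2M}\;\omega(T_L).\qquad∎$$

### A.3 Proof of Theorem 2.1

Consider the second-order cone program
$$\text{minimize }\langle\mathbf p,\mathbf b\rangle\quad\text{subject to}\quad\mathbf V\mathbf A=\mathbf I,\ \ \mathbf V\mathbf B=0,\ \ \mathbf A^T\mathbf p=0,\ \ \mathbf B^T\mathbf p=0,\ \ \|\mathbf v_j\|_2\le p_j.$$
Take any feasible point and write $\mathbf v_j=\|\mathbf v_j\|_2\mathbf a_j$ with unit vectors $\mathbf a_j$. Every slack vector of $P$ satisfies $\langle\mathbf p,\mathbf s\rangle=\langle\mathbf p,\mathbf b\rangle$. So (10), with $\mathbf U=0$, gives
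$$P-P\subseteq2\langle\mathbf p,\mathbf b\rangle\operatorname{conv}\{\pm\mathbf a_j\}.$$

Since $P$ is bounded, linear programming duality gives (11) for $P$ with $\theta_0=0$ and with the additional constraint $\mathbf A^T\lambda=\mathbf z$. Repeat the construction of Section A.2 with $\mathbf q\equiv0$ and any $\bar\theta\in P$. It gives a feasible point with
$$\langle\mathbf p,\mathbf b\rangle=\mathbb E[m\,\bar h]\le5.4\sqrt{\log2M}\;\omega(P).$$
Any solution within a factor 2 of the optimum therefore proves the theorem. ∎

## Appendix B. Proof of Theorem 3.1

Constants in this appendix depend only on $\alpha$ and $H$.

### B.1 One step

**Lemma B.1.** *Suppose that $\theta_0$ is independent of the batch used in the step, that $\|\theta_0-\theta_*\|_2\le r$, and that $\Gamma\ge36\,w(r)\sqrt{\log2M}$. Then, with probability at least $1-2(M+d)e^{-t}$,*
$$\|\theta_1-\theta_*\|_2\le(1-\alpha/2)\,r.$$

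*Proof.* We condition on $\theta_0$.

**The level.** Let $L_*=\Psi(\theta_*)$, so that $0\le L_0\le L_*\le R$. The set $T_{L_*}$ lies within distance $3r$ of $\theta_*$. Hence $\omega(T_{L_*})\le3r\,w(3r)\le3r\,w(r)$. Lemma 3.2, with $\bar\theta=\theta_*$, gives a certificate with weights $\mathbf p^*$ and cost $\gamma^*(L_*)\le\Gamma r$.

The cost of any certificate is affine in the level, with slope $\langle\mathbf p,\mathbf c\rangle$. By Lemma 3.1 it is nonnegative on $[L_0,\infty)$, so the slope is nonnegative. It follows that
$$\gamma^*(L_0)\le\Gamma r,\qquad\langle\mathbf p^*,\mathbf c\rangle(L_*-L_0)\le\Gamma r.$$
Thus the program in part 1 of the step is feasible. The certificate that it selects satisfies
$$\langle\mathbf p,\mathbf c\rangle(L_*-L_0)\le\big(\langle\mathbf p^*,\mathbf c\rangle+\Gamma r/R\big)(L_*-L_0)\le2\Gamma r.$$
By the choice of $L$, we get $L\ge L_*$ and $\gamma(L)\le3\Gamma r$. In particular $\theta_*\in T_L$.

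**The thresholded means.** The directions do not depend on the batch. Fix $\mathbf a\in\mathcal A$, and put $Z=\langle\varphi,\mathbf a\rangle$ and $\Lambda=\tau\sqrt{n/t}$. By (8), $\mathbb EZ^2\le\tau^2$. Since $(|Z|-\Lambda)_+\le Z^2/(4\Lambda)$, thresholding changes the mean by at most $\frac14\tau\sqrt{t/n}$. By Bernstein's inequality, with probability at least $1-2e^{-t}$,
$$|\widehat m(\mathbf a)-\mathbb E\psi_\Lambda(Z)|\le\tau\sqrt{2t/n}+\frac{2\Lambda t}{3n}.$$
Write $\mu=\mathbb E\varphi$. A union bound shows that, with the stated probability,
$$|\widehat m(\mathbf a)-\langle\mu,\mathbf a\rangle|\le\zeta:=3\tau\sqrt{t/n}\le\frac{\alpha r}{48\Gamma}\qquad\text{for all }\mathbf a\in\mathcal A.$$
On this event $\mu$ is feasible in part 3 of the step. Hence $|\langle\widehat\mu-\mu,\mathbf a\rangle|\le2\zeta$ for all $\mathbf a\in\mathcal A$, and Lemma 3.1 gives
$$\langle\widehat\mu-\mu,\theta_1-\theta_*\rangle\le4\zeta\cdot3\Gamma r\le\alpha r^2/4.$$

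**The projection.** Since $\theta_1$ is the projection of $\theta_0+\widehat\mu$ onto a convex set containing $\theta_*$,
$$\|\theta_1-\theta_*\|_2^2\le\langle\theta_0+\widehat\mu-\theta_*,\theta_1-\theta_*\rangle\le(1-\alpha)\,r\,\|\theta_1-\theta_*\|_2+\alpha r^2/4.$$
With $u=\|\theta_1-\theta_*\|_2/r$, this reads $u(u-1+\alpha)\le\alpha/4$. If $u>1-\alpha/2$, the left side exceeds $\frac12\cdot\frac\alpha2$, a contradiction. ∎

### B.2 The schedule

Put $r_j=2^{-j}R$ for $0\le j\le J$. Put $\varrho=e^{-4\ell}$ and $t=C_1\ell$, with $C_1$ fixed in Section B.3.

**Passes.** A *pass* from radius $r_{\rm in}$ to radius $r_{\rm out}$ starts at a given point. It performs steps at the radii $r_{\rm in}(1-\alpha/2)^k$, $k=0,1,\dots$, for as long as the radius exceeds $r_{\rm out}$. Each step starts from the output of the previous one and uses the next unused block of the sample.

A pass has at most $1+(2/\alpha)\log_+(r_{\rm in}/r_{\rm out})$ steps. Summing a geometric series shows that it uses at most
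$$C\,t\,\Gamma^2\big(1+\log_+(r_{\rm in}/r_{\rm out})+\sigma^2/r_{\rm out}^2\big)\tag{13}$$
samples. Every pass starts again from the first sample.

**Grids.** For $1\le j\le J$, draw a cubic grid of mesh $r_j/\sqrt d$ with a uniformly random shift, independently of the data. Let $\pi_j(\theta)$ be the center of the cell containing $\theta$. Then $\|\pi_j(\theta)-\theta\|_2\le r_j/2$.

**Targets.** Set $\widehat\theta^{(0)}=0$. For each $1\le i\le J$, compute an estimate $\widehat\theta^{(i)}$ aimed at accuracy $r_i$, using
$$\Gamma^2=\frac{N}{C_2\,\ell\,(\ell+\sigma^2/r_i^2)}.$$
If $\Gamma<1$, set $\widehat\theta^{(i)}=0$. Otherwise let $j_*$ be the least $j\ge0$ with $\varrho r_j\le\max\{\sigma,r_i\}$. Note that $j_*\le i$. Start from $\vartheta_0=0$ and proceed as follows.

- For $j=0,\dots,j_*-1$, run a pass from $r_j$ to $\varrho r_j$, starting at $\vartheta_j$. Let $\vartheta_{j+1}$ be the image of its output under $\pi_{j+1}$.
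- Run a final pass from $r_{j_*}$ to $r_i$, starting at $\vartheta_{j_*}$. Its output is $\widehat\theta^{(i)}$.

In every pass we have $r_{\rm out}\ge r_i$ and
$$\log_+(r_{\rm in}/r_{\rm out})\le4\ell+\log_+(\sigma/r_i)\le4\ell+\sigma^2/r_i^2.$$
By (13), each pass fits within the $N$ samples once $C_2$ is large enough in terms of $C_1$.

**Selection.** As in Lepski's method [17], let $\hat\imath$ be the largest index $i$ such that
$$\|\widehat\theta^{(i)}-\widehat\theta^{(i')}\|_2\le r_i+r_{i'}\quad\text{for all }i'\le i.$$
The estimator is $\widehat\theta_N=\widehat\theta^{(\hat\imath)}$.

For each target there are at most $J$ preliminary passes of $O(\ell)$ steps, and one final pass of $O(J)$ steps. The total number of steps is therefore at most $C_3J^2\ell$, where $C_3$ depends only on $\alpha$.

### B.3 Analysis of the schedule

Call an index $i\ge1$ *good* if its parameter satisfies $\Gamma\ge36\,w(r_i)\sqrt\ell$. Equivalently, (7) holds at $r=r_i$ with $C=36^2C_2$. All steps for target $i$ have radius larger than $r_i$, the function $w$ is non-increasing, and $\log2M\le\ell$. So for a good index, the condition on $\Gamma$ in Lemma B.1 holds at every step.

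The actual starting points $\vartheta_j$ depend on the data. To handle this, define the *ideal* passes in the same way as the actual ones, but started at
$$\vartheta_0^*=0,\qquad\vartheta_j^*=\pi_j(\theta_*)\quad(j\ge1).$$
These points are independent of the data and satisfy $\|\vartheta_j^*-\theta_*\|_2\le r_j$. Within an ideal pass, each batch is independent of the point at which its step starts, so Lemma B.1 applies step by step.

Let $E_1$ be the event that every ideal pass of every good index ends within its radius $r_{\rm out}$ of $\theta_*$. For $C_1$ large enough,
$$\Pr(E_1^c)\le2(M+d)\,C_3J^2\ell\,e^{-C_1\ell}\le e^{-\beta}/2.$$

Let $E_2$ be the event that, for all $0\le j<J$, the ball $B_2(\theta_*,\varrho r_j)$ lies inside a single cell of grid $j+1$. A union bound over grids and coordinates gives
$$\Pr(E_2^c)\le J\cdot d\cdot\frac{2\varrho r_j}{r_{j+1}/\sqrt d}=4Jd^{3/2}\varrho\le e^{-\beta}/2.$$

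Work on $E_1\cap E_2$, and fix a good index $i$. We show by induction that $\vartheta_j=\vartheta_j^*$ for all $j\le j_*$. This holds for $j=0$. If it holds for some $j<j_*$, then the actual pass coincides with the ideal one. Its output lies in $B_2(\theta_*,\varrho r_j)$ by $E_1$, and so it is rounded to $\pi_{j+1}(\theta_*)$ by $E_2$. This completes the induction. The final pass is therefore ideal too, and
$$\|\widehat\theta^{(i)}-\theta_*\|_2\le r_i.$$

Let $i_*$ be the largest good index, or $0$ if there is none. Every index between $1$ and a good index is good, and $\|\widehat\theta^{(0)}-\theta_*\|_2\le r_0$. So the last display holds for all $i\le i_*$. It follows that $\hat\imath\ge i_*$ and
$$\|\widehat\theta_N-\theta_*\|_2\le(r_{\hat\imath}+r_{i_*})+r_{i_*}\le3r_{i_*}.$$

Finally, let $r\ge2^{-J}R$ satisfy (7). If $r>R/2$, then $3r_{i_*}\le3R\le6r$. Otherwise some $r_i$ with $i\ge1$ lies in $[r,2r)$. That index is good, so again $3r_{i_*}\le6r$. ∎

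## Appendix C. Proofs of the corollaries

*Proof of Corollary 2.1.* The error bound $3R$ always holds, so let $2^{-J}R\le r\le R$. Let $w'$ be the quantity (2) computed from $\Psi'$. Suppose $\Psi'(\theta)\le\Psi'(\theta_*)$ and $\|\theta-\theta_*\|_2\le r$. Then $\tilde\theta=\theta/(1+\varepsilon)$ satisfies
$$\Psi(\tilde\theta)\le\Psi(\theta_*),\qquad\|\tilde\theta-\theta\|_2\le2\varepsilon R\le r/\sqrt d.$$
In particular $\|\tilde\theta-\theta_*\|_2\le2r$. Mean width is additive under Minkowski sums, and $\omega(B_2(0,r/\sqrt d))\le r$. Hence $w'(r)\le2w(2r)+1\le3w(r)$. Since also $\Psi'(\theta_*)\le R$, the two theorems apply to $\Psi'$. ∎

*Proof of Corollary 2.2.* Let $P$ be the dual unit ball. Then $\omega(P)=\mathbb E\|\mathbf g\|$ and $P-P=2P$. Theorem 2.1 gives
$$\|\mathbf z\|\le12\sqrt{\log2M}\;\mathbb E\|\mathbf g\|\,\max_j|\langle\mathbf z,\mathbf a_j\rangle|\qquad\text{for all }\mathbf z.$$
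For a real random variable with variance at most 1 and $1\le t\le cN$, the median-of-means estimator has error at most $C\sqrt{t/N}$ with probability at least $1-e^{-t}$ [22]. Apply it along each $\mathbf a_j$ with $t=\beta+\log2M$, obtaining estimates $\widehat m_j$. Let $\widehat\mu$ minimize $\max_j|\langle\widehat\mu,\mathbf a_j\rangle-\widehat m_j|$. With probability at least $1-e^{-\beta}$, we have $\max_j|\langle\widehat\mu-\mu,\mathbf a_j\rangle|\le2C\sqrt{t/N}$. Taking $\mathbf z=\widehat\mu-\mu$ finishes the proof. ∎

*Proof of Corollary 2.3.* Let $\mathbf z=N^{-1/2}\sum_i\epsilon_i\mathbf x_i$, with independent random signs $\epsilon_i$, and put
$$W=\mathbb E\sup\{\langle\mathbf z,\mathbf v\rangle:\ \mathbf v\in D,\ \|\mathbf v\|_2=1\}.$$
Mendelson's small-ball inequality, in the form of [28, Proposition 5.1], states that the infimum in the corollary is at least $\frac\delta2(Q\sqrt N-u)-2W$, with probability at least $1-e^{-u^2/2}$.

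Take $L=\Psi(\theta_*)$ and $\theta_0=\bar\theta=\theta_*$. Since $K_L$ is a polyhedron, we have $T_L=\theta_*+\rho\,(D\cap B_2(0,1))$ for small $\rho$. Lemmas 3.1 and 3.2 give a deterministic set $\mathcal A$ of at most $M+d$ unit vectors with
$$W\le24\sqrt{\log2M}\;\bar w\;\mathbb E\max_{\mathbf a\in\mathcal A}|\langle\mathbf z,\mathbf a\rangle|.$$
The Khintchine and Minkowski inequalities give $\|\langle\mathbf z,\mathbf a\rangle\|_{L_k}\le\sqrt k\,\nu_k$. So the expected maximum is at most $(M+d)^{1/k}\sqrt k\,\nu_k$, which proves the claim. ∎
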